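\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,array,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PGU}{\operatorname{PGU}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Ort}{\operatorname{O}}
\newcommand{\Hh}{\operatorname{H}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Cy}{\mathrm{C}}

\title{Twists of smooth plane curves in two parameters}
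\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that all the twists of a smooth plane quartic over an arbitrary infinite field are given by one equation with two free parameters. The same holds for smooth plane curves of any degree $d\geq4$ prime to $3$. When $3\mid d$ it holds for the twists with a plane model, the field being assumed perfect in characteristic $3$. Over number fields we find the least possible number of parameters for every quartic. For the Klein quartic we write the equation down. The main step is the rationality of $\PP^2/G$ for every finite \'etale subgroup scheme $G$ of $\GL_3$ over any field.
\end{abstract}

\maketitle

\section{Introduction}

Equations for the twists of the smooth plane quartics over a number field were computed by Lorenzo Garc\'ia \cite{Lor18}, using the method of \cite{Lor17}. Over finite fields, twists of quartics were studied by Meagher and Top \cite{MT} and by Lercier, Ritzenthaler, Rovetta and Sijsling \cite{LRRS}. In higher degree, Badr, Bars and Lorenzo Garc\'ia \cite{BBL} characterized the twists that admit a plane model, and described all the twists when the automorphism group is cyclic and diagonal.

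The description in \cite{Lor18} goes case by case, and its parameters are often subject to Diophantine conditions. For the Klein quartic it is a list indexed by Galois embedding problems, whose generic case takes as input a polynomial of degree $7$ with Galois group $\PSL_2(7)$. We show that no such conditions are needed, and we remove the restrictions on the field and on the degree. A twist of $C$ over $K$ is called \emph{plane} if it is $K$-isomorphic to a smooth curve in $\PP^2_K$.

\begin{theorem}\label{main}
Let $C\subset\PP^2_k$ be a smooth curve of degree $d\geq4$ over a field $k$. If $k$ has characteristic $3$ and $3\mid d$, assume that $k$ is perfect. There are a form $\Phi\in k[s,t][x,y,z]$ of degree $d$ and a non-zero $\delta\in k[s,t]$ such that, for every infinite field $K\supseteq k$, the curves
$$
\Phi(s,t;x,y,z)=0,\qquad (s,t)\in K^2,\quad \delta(s,t)\neq0,
$$
are, up to $K$-isomorphism, exactly the plane twists of $C$ over $K$. If $3\nmid d$, in particular if $C$ is a quartic, they are all the twists of $C$ over $K$.
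\end{theorem}

The number two is optimal, even if one only asks for the twists over one fixed number field. A quartic over a number field needs two parameters exactly when its automorphism group contains $\Cy_2\times\Cy_2$ (Corollary \ref{exact}). For the Klein quartic the equation is given in Theorem \ref{klein}.

When $3\mid d$, the word ``plane'' cannot be removed from Theorem \ref{main}. In characteristic $0$ we show that a family with more free parameters still contains all the twists (Theorem \ref{nonplane}). We leave one case of this last statement open, namely $\Aut(C)\simeq A_6$ with $\sqrt{-15}\notin k$.

Passing from a rational field of invariants to a generic equation is a classical idea in inverse Galois theory, see for instance \cite{KMat}. The work lies in proving that $\PP^2/\Aut(C)$ is rational over $k$. Trepalin \cite{Tre} proved the rationality of $\PP^2/G$ in characteristic $0$ when every element of $G$ is defined over $k$. This does not cover the Fermat or the Klein quartic over $\mathbb{Q}$. Theorem \ref{rat} allows any Galois action on $G$ and any characteristic, including those that divide the order of $G$.

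\subsection{Outline}
Section \ref{clasif} sorts the finite groups acting on the plane, together with their Galois action, into seven cases. In Section \ref{method} we construct $\Phi$ and reduce Theorem \ref{main} to the rationality of the quotient, which is proved in Section \ref{cases}. Section \ref{number} deals with the number of parameters and Section \ref{SecKlein} with the Klein quartic. Twists without a plane model are treated in Section \ref{SecNonplane}.

\subsection{Notation}
The field $k$ has characteristic $p\geq0$, separable closure $k_s$, algebraic closure $\bar k$ and absolute Galois group $G_k$. The letter $q$ denotes a power of $p$, and $\zeta_n$ is a primitive $n$-th root of unity. We put $V=k_s^3$. A \emph{reflection} is a linear automorphism whose fixed space is a hyperplane, so transvections are allowed.

A subgroup $G\subset\PGL_3(k_s)$ is \emph{admissible} if it is finite, $G_k$-stable and contained in the image of $\SL_3(k_s)$. The last condition is automatic unless $p=3$ and $k$ is imperfect. The \emph{twisting group} $\Gamma=G\rtimes G_k$ acts semilinearly on $\PP^2_{k_s}$, and $k(\PP^2/G)=k_s(\PP^2)^\Gamma$. When we apply to $\Gamma$ a result on finite groups, we tacitly replace $k_s$ by a sufficiently large finite Galois extension of $k$.

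\section{Classification of the finite groups acting on the plane}\label{clasif}

A finite subgroup of $\PGL_3(\bar k)$ is \emph{primitive} if it leaves no point, line or triangle invariant. By the theorems of Blichfeldt, Mitchell and Hartley \cite{Bli,Mit,Har}, such a group is either a Hessian group of order $36$, $72$ or $216$, with $p\neq3$, or one of the groups in rows V, VI and VII below.

For $p\neq3$, let $N_3\subset\PGL_3$ be generated by $\diag(1,\zeta_3,\zeta_3^2)$. Let $N_9\simeq\Cy_3\times\Cy_3$ be generated by $N_3$ and the cyclic permutation of the coordinates. It is the largest normal $3$-subgroup of each Hessian group.

\begin{proposition}\label{table}
Every admissible group $G$ belongs to at least one of the following cases.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|p{0.82\textwidth}|}
\hline
Case & Description\\ \hline
I & $\Gamma$ fixes a point.\\ \hline
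II & $\Gamma$ leaves a line invariant and fixes no point.\\ \hline
III & $\Gamma$ permutes transitively the vertices of a triangle.\\ \hline
IV & $p\neq3$ and, in suitable coordinates over $k_s$, the group $N_9$ lies in $G$ and is normal in $\Gamma$.\\ \hline
V & $G$ is primitive, is not in case VI, and is one of $A_5$, $\PSL_2(7)$, $A_6$, $A_7$ $(p=5)$, $\PSL_3(q)$, $\PGL_3(q)$, $\PGU_3(q)$ $(q>2)$, or $\PGL_2(q)$ preserving a conic $(q\geq5$ odd$)$.\\ \hline
VI & $G$ is $\PSL_2(q)$ preserving a conic $(q\geq5$ odd$)$, or $\PSU_3(q)$ with $3\mid q+1$ and $q>2$.\\ \hline
VII & $p=5$, and $G$ is primitive and contains $A_6$ with index $2$.\\ \hline
\end{tabular}
\end{center}
If $G$ is reducible, then it is in case I or II, or it is in case III and fixes the three vertices.
\end{proposition}

\begin{proof}
The preimage $\tilde G\subset\SL_3(k_s)$ is finite, so its eigenvalues lie in $k_s$. Hence reducibility over $k_s$ and over $\bar k$ are equivalent, and the isolated fixed points of any subgroup of $G$ are defined over $k_s$.

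Suppose that $G$ is reducible. If the $\tilde G$-module $V$ is not semisimple, its socle gives a $\Gamma$-invariant point or line. If it is semisimple, $\Gamma$ permutes its isotypic components. With one component $G$ is trivial. With two, their dimensions are $1$ and $2$, and $\Gamma$ fixes a point. Three components give three points fixed by $G$, and $\Gamma$ either fixes one of them or permutes them transitively.

Suppose that $G$ is irreducible and leaves a triangle invariant. Then it acts transitively on the vertices. The kernel $A$ of this action is non-trivial, because an irreducible group has at least $9$ elements. A non-trivial subgroup of $A$ that is normal in $G$ has three distinct eigencharacters, so it fixes only the vertices. If the invariant triangle is unique, we are in case III. If there is a second one, with kernel $A'$, then $A\cap A'=1$ by the previous observation. So $A$ embeds as an abelian normal subgroup of a transitive subgroup of $S_3$, and $|A|=3$. It follows that $p\neq3$, that $A=N_3$, and that $G$ has order $9$ or $18$. After rescaling the coordinates its unique Sylow $3$-subgroup is $N_9$, which is case IV.

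Finally, the Hessian groups are in case IV and the other primitive groups are in cases V to VII.
\end{proof}

\section{The method for computing twists}\label{method}

The following theorem is proved in Section \ref{cases}.

\begin{theorem}\label{rat}
Let $k$ be any field and let $G\subset\PGL_3(k_s)$ be admissible. Then $\PP^2/G$ is rational over $k$.
\end{theorem}

\subsection{The general method}\label{general}
Let $C:F=0$ be as in Theorem \ref{main}. Isomorphisms between smooth plane curves of degree at least $4$ are linear \cite{Cha}, and they are defined over a separable closure of the ground field. Thus $G=\Aut(C_{k_s})$ is a finite $G_k$-stable subgroup of $\PGL_3(k_s)$. It is admissible. This needs checking only for $p=3\nmid d$. In that case each element of $G$ has a lift $g\in\GL_3(k_s)$ with $F\circ g=F$. Such a lift has finite order, so its determinant is a cube. By Theorem \ref{rat} we can write $k(\PP^2/G)=k(s,t)$.

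The rational maps $V\dashrightarrow V$ that are homogeneous of degree one form a vector space of dimension $3$ over $k_s(\PP^2)$. Scalar matrices commute with them, so $\Gamma$ acts semilinearly on this space by conjugation. By Galois descent it has a basis $\theta_1=\mathrm{id},\theta_2,\theta_3$ of invariant maps, which can be found by averaging. The matrix $M(v)$ with columns $\theta_i(v)$ is defined over $k$, and
\begin{equation}\label{equi}
M(gv)=gM(v)\quad\text{for every matrix $g$ that lifts an element of $G$.}
\end{equation}
Therefore the ratios of the coefficients of the form
$$
F\bigl(x\theta_1(v)+y\theta_2(v)+z\theta_3(v)\bigr)
$$
lie in $k(s,t)$, and this form is proportional to some $\Phi\in k[s,t][x,y,z]$.

Let $\pi:\PP^2\to\PP^2/G$ be the quotient map. We choose $\delta\neq0$ so that $B=\{\delta\neq0\}\subset\Aff^2$ is identified with an open subset of $\PP^2/G$, the map $U=\pi^{-1}(B)\to B$ is a $G$-torsor, $M$ is defined and invertible above $U$, and $\Phi(\beta;\cdot)\neq0$ for all $\beta\in B$. We write $C_\beta$ for the curve $\Phi(\beta;x,y,z)=0$.

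\begin{proof}[Proof of Theorem \ref{main}]
Let $\beta\in B(K)$, and take $v\in K_s^3$ with $\pi(v)=\beta$. Then $M(v)$ is an isomorphism $C_\beta\to C$, so $C_\beta$ is a plane twist. By \eqref{equi}, its class in $\Hh^1(K,G)$ is that of the torsor $\pi^{-1}(\beta)$.

Conversely, let $C'\subset\PP^2_K$ be a twist, and let $\phi\in\GL_3(K_s)$ send $C'$ to $C$. For $\sigma\in G_K$ the matrix $g_\sigma={}^\sigma\phi\,\phi^{-1}$ lifts an element of $G$. Since $K$ is infinite, there is $P\in K^3$ such that $v=\phi P$ lies above $U$. From ${}^\sigma v=g_\sigma v$ we get $\beta=\pi(v)\in B(K)$ and
$$
{}^\sigma\bigl(\phi^{-1}M(v)\bigr)=\phi^{-1}g_\sigma^{-1}M(g_\sigma v)=\phi^{-1}M(v).
$$
So $\phi^{-1}M(v):C_\beta\to C'$ is defined over $K$.

The last assertion is known \cite{BBL}: every twist lies on the corresponding twist of $\PP^2$, and a Severi--Brauer surface that contains a curve of degree prime to $3$ is $\PP^2_K$.
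\end{proof}

\begin{remark}
The construction also describes the repetitions in the family. For $\beta=\pi(v)$ and $\beta'=\pi(v')$ in $B(K)$, the curves $C_\beta$ and $C_{\beta'}$ are $K$-isomorphic if and only if $\beta'=\pi(M(v)P)$ for some $P\in\PP^2(K)$. Sufficiency is the argument above with $\phi=M(v)$. Conversely, if $\psi\in\GL_3(K)$ sends $C_{\beta'}$ to $C_\beta$, then $M(v)\psi=gM(v')$ for a lift $g$ of an element of $G$, and we take for $P$ the first column of $\psi$.
\end{remark}

\begin{remark}
The proof works for a finite field $K$ as soon as $|K|$ exceeds the degree of a curve containing $\PP^2\setminus U$. Some restriction is necessary. The Klein quartic has a model over $\mathbb{F}_2$ on which all its automorphisms are rational \cite{Elk}. It therefore has six twists over $\mathbb{F}_2$, one for each conjugacy class of $\PSL_2(7)$, while $|\mathbb{F}_2^2|=4$.
\end{remark}

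\subsection{Some useful results}

\begin{lemma}\label{affine}
Let a finite group $H$ act on a rational function field $L(z)$, preserving $L$, with $h(z)\in L^*z+L$ for all $h\in H$. Then $L(z)^H=L^H(w)$ for some $w$. If moreover $k\subset L^H$ and $L(z)^H$ is $k$-isomorphic to $k(\PP^2/G)$, then $\PP^2/G$ is rational.
\end{lemma}

\begin{proof}
The first assertion is \cite[Theorem 3.1]{AHK}. For the second, $L^H$ has transcendence degree one and embeds in $k(\PP^2)$. So it is rational, by the Gordan--Igusa form of L\"uroth's theorem.
\end{proof}

Since $k_s(V)=k_s(\PP^2)(x)$, the lemma and Theorem \ref{rat} show that $\Aff^3/W$ is rational over $k$ for every finite $G_k$-stable subgroup $W\subset\GL_3(k_s)$. We use this consequence in Section \ref{SecNonplane}.

\begin{lemma}\label{poly}
Let $W\subset\GL_3(k_s)$ be a finite $G_k$-stable group with image $G$. If $k_s(V)^{W\rtimes G_k}$ is generated over $k$ by three homogeneous elements, then $\PP^2/G$ is rational. This is the case if $\bar k[x,y,z]^W$ is a polynomial ring.
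\end{lemma}

\begin{proof}
The Laurent monomials of degree zero in the three generators form a free abelian group of rank two, and a basis of this group generates $k(\PP^2/G)$. For the last assertion, the minimal number of homogeneous generators of a graded algebra does not change under extension of the ground field.
\end{proof}

\begin{example}\label{binary}
Three homogeneous invariants of $W$ generate its ring of invariants if they have no common non-trivial zero and the product of their degrees is $|W|$, see \cite[Theorem 3.7.5]{DK}. We apply this to the space of binary quadratic forms $u=u_0X^2+u_1XY+u_2Y^2$. The forms
$$
D_1=X^qY-XY^q,\qquad D_2=(X^{q^2}Y-XY^{q^2})/D_1
$$
are $\SL_2(q)$-invariant and have no common zero on $\PP^1$. So the resultants $\operatorname{Res}(u,D_1)$ and $\operatorname{Res}(u,D_2)$, of degrees $q+1$ and $q^2-q$, do not both vanish at a non-zero square $u$. For even $q$, together with $u_1$ they generate the invariants of $\SL_2(q)$. For odd $q$, together with the discriminant they generate the invariants of $\Ort_3(q)=\{\pm1\}\times\PGL_2(q)$.
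\end{example}

We also need the theorem of Chevalley, Shephard and Todd, and its modular version by Kemper and Malle \cite{KM}, see also \cite[Theorem 3]{Bro}. In dimension three they say the following.

\begin{theorem}[\cite{KM}]\label{KMthm}
Let $W\subset\GL_3(\bar k)$ be a finite irreducible group generated by reflections. Its ring of invariants is polynomial, except possibly if $\SU_3(q)\subseteq W\subsetneq\GU_3(q)$, or if $q$ is odd and $W$ has index $2$ in $\Ort_3(q)$. For $\GU_3(q)$ with $q>2$, the generators have degrees $q+1$, $q^3+1$ and $q^5-q^3$.
\end{theorem}

\section{The quotients in cases I to VII}\label{cases}

In this section we prove Theorem \ref{rat}. Case III relies on cases I, II and IV.

\subsection*{Case I}
Choose coordinates in which the fixed point is $(0:0:1)$. Then $\Gamma$ preserves $L=k_s(y/x)$ and acts affinely on $z/x$ over $L$. Lemma \ref{affine} applies.

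\subsection*{Case II}
The group $G$ acts on the complement $\Aff^2$ of the invariant line by affine maps. Let $\Lambda\subset k_s^2$ be its group of translations and $H\subset\GL_2(k_s)$ its group of linear parts. The group $H$ is not scalar, since otherwise $\Gamma$ would fix the $k$-points at infinity.

We first reduce to $\Lambda=0$. Suppose $\Lambda\neq0$, so that $p>0$. Let $\mathcal{A}$ be the space of additive polynomials in $k_s[x,y]$ that vanish on $\Lambda$. These polynomials cut out $\Lambda$ as a reduced scheme. Indeed, by composing linear maps and maps $(x,y)\mapsto(x^p-x,y)$ one obtains a separable endomorphism of $\mathbb{G}_a^2$ with kernel $\Lambda$.

Let $p^n$ be the least degree of a non-zero element of $\mathcal{A}$, and let $\mathcal{A}_n$ be the subspace of elements of degree at most $p^n$. Taking leading forms embeds $\mathcal{A}_n$ in $\langle x^{p^n},y^{p^n}\rangle$, and the image is stable under $H$ and $G_k$. If it had dimension one, it would vanish at a single $\bar k$-point at infinity. This point would be an eigendirection of a non-scalar matrix of finite order, so it would be defined over $k_s$, and it would be fixed by $\Gamma$. That is excluded. Hence $\mathcal{A}_n$ has a basis
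$$
P=x^{p^n}+(\text{lower terms}),\qquad Q=y^{p^n}+(\text{lower terms}),
$$
which is unique and thus defined over $k$.

By cancelling leading terms we see that the powers $P^{p^i}$ and $Q^{p^i}$ span $\mathcal{A}$. So $(P,Q)$ is a separable isogeny with kernel $\Lambda$, and $k_s(x,y)^\Lambda=k_s(P,Q)$. The group $G/\Lambda$ acts affinely on $(P,Q)$, and its linear parts are obtained from those in $H$ by raising the entries to the power $p^n$. It is therefore an admissible group without translations, it is in case I or II, and it has the same field of invariants as $G$.

Now let $\Lambda=0$, so that $G\simeq H$. Consider the largest normal subgroup of $G$ whose order is invertible in $k$. By averaging, its fixed points in $\Aff^2$ form a non-empty affine subspace, which is $\Gamma$-invariant. This subspace is not a point. It is not a line either, since $\Gamma$ would fix the direction of that line. So the subgroup is trivial. In particular $p>0$, and $H$ contains no non-trivial scalar. The largest normal $p$-subgroup of $H$ is also trivial, since otherwise it would have a unique fixed point at infinity.

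Thus $H$ embeds in $\PGL_2(\bar k)$ and has no non-trivial solvable normal subgroup. By Dickson's classification it is $A_5$, $\PSL_2(q)$ or $\PGL_2(q)$ with $q\geq4$. Its derived group lies in $\SL_2$ and contains $\Cy_2\times\Cy_2$. This forces $p=2$, and then $H$ is conjugate over $\bar k$ to $\SL_2(q)$.

The group $G$ fixes no point of $\Aff^2$, because such a point would be unique and hence fixed by $\Gamma$. So the affine action is given by a non-zero class in $\Hh^1(\SL_2(q),\bar k^2)$. This space has dimension one for even $q\geq4$, see \cite{Alp}. Hence, up to conjugation over $\bar k$, there is only one such group $G$. It is $\SL_2(q)$ acting on the binary quadratic forms with $u_1=1$. By Example \ref{binary}, the group of $3\times3$ matrices of the affine maps in $G$ has a polynomial ring of invariants. Lemma \ref{poly} applies.

\subsection*{Case III}
Choose equations $x_1,x_2,x_3$ for the sides that are permuted by $G_k$. In these coordinates the complement of the triangle is a two-dimensional $k$-torus $T$. The elements of $G$ act on it by $x\mapsto \tau\cdot w(x)$, with $\tau\in T(k_s)$ and $w\in S_3$. Let $A=G\cap T(k_s)$; its order is invertible in $k$. If $G=A$, the quotient is birational to $T/A$, and every two-dimensional torus is rational \cite[\S4.9]{Vos}. Together with cases I and II and Proposition \ref{table}, this settles all the reducible groups.

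Suppose $G\neq A$. Let $\Sigma$ be the image of $\Gamma$ in $S_3$. It is transitive, so its non-trivial normal subgroup $G/A$ contains a $3$-cycle $\omega$. The character group of $T$ is free of rank one over $\mathbb{Z}[\omega]/(1+\omega+\omega^2)$, the ring of Eisenstein integers. The characters trivial on $A$ correspond to an ideal $I$ of index $|A|$. If $\Sigma=\Cy_3$, let $\alpha$ be a generator of $I$. If $\Sigma=S_3$, then $I$ is stable under complex conjugation, so $I=(n)$ or $I=(n(1-\omega))$ for an integer $n$, and we let $\alpha=n$.

In both cases $\alpha:T\to T$ is a separable $k$-isogeny that commutes with $\Sigma$. Its kernel lies in $A$, and $\alpha(A)$ is trivial or equal to $\ker(1-\omega)=N_3$. The group $G'=G/\ker\alpha$ acts on the target by $x\mapsto\alpha(\tau)\cdot w(x)$. It is admissible, since $\alpha(\tau)$ lifts to $\SL_3(k_s)$ whenever $\tau$ does. Moreover $\PP^2/G'$ is birational to $\PP^2/G$.

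If $\alpha(A)=1$, then $|G'|\leq6$ and $G'$ is reducible. If $\alpha(A)=N_3$, the preimage of $\langle\omega\rangle$ in $G'$ becomes $N_9$ after rescaling the coordinates, and $G'$ is in case IV.

\subsection*{Case IV}
The cubic forms invariant under the preimage of $N_9$ in $\SL_3$ make up the Hesse pencil
$$
x^3+y^3+z^3+\lambda xyz=0,
$$
which is therefore preserved by $\Gamma$. The group $N_9$ acts simply transitively on the nine base points. So $\Gamma=N_9\rtimes\Gamma_0$, where $\Gamma_0$ is the stabilizer of a base point $O$.

The generic member of the pencil, with origin $O$, is an elliptic curve $E$ over $k_s(\lambda)$. Its function field is $k_s(\PP^2)$, and $N_9$ acts on it as the group of translations by $E[3]$, see \cite{AD}. Multiplication by $3$ thus induces an isomorphism
\begin{equation}\label{three}
[3]^*:k_s(\PP^2)\xrightarrow{\ \sim\ }k_s(\PP^2)^{N_9}.
\end{equation}
It commutes with $\Gamma_0$, because $\Gamma_0$ acts semilinearly on $E$ and fixes the origin. Hence $k(\PP^2/G)\simeq k_s(\PP^2)^{\Gamma_0}$. Since $\Gamma_0$ fixes $O$, we conclude by Lemma \ref{affine} as in case I.

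\subsection*{Case V}
Let $W(G)\subset\GL_3(k_s)$ be generated by all the reflections whose image lies in $G$. This group is $G_k$-stable. It is finite, because its projective image and its group of determinants are finite.

Every involution of $G$ lifts to a reflection. The groups $\PGL_3(q)$ and $\PGU_3(q)$ are images of reflection groups, and the other groups of case V are generated by involutions. So $W(G)$ maps onto $G$. It contains $\GU_3(q)$ if $G=\PGU_3(q)$, and it contains $\Ort_3(q)$ if $G=\PGL_2(q)$. Therefore $W(G)$ is never one of the exceptions in Theorem \ref{KMthm}, and Lemma \ref{poly} applies.

\subsection*{Case VI}
By the Noether--Deuring theorem, applied to the preimage of $G$ in $\SL_3$, the group $G$ takes its standard form in suitable coordinates over $k_s$. Its normalizer $G'$ is finite and primitive. By the list in Section \ref{clasif}, $G'$ is $\PGL_2(q)$ or $\PGU_3(q)$, and $m=[G':G]$ is $2$ or $3$ respectively. The group $W=W(G')$ is $\Ort_3(q)$ or $\GU_3(q)$. Both $W$ and the preimage $W_0\subset W$ of $G$ are $G_k$-stable. By Example \ref{binary} and Theorem \ref{KMthm}, the invariants of $W$ are generated by forms $f_1,f_2,f_3$ defined over $k$. Let $d_1<d_2<d_3$ be their degrees.

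In the orthogonal case, the reflections in $W\setminus W_0$ form one conjugacy class, of size $q(q\pm1)/2$. Let $h$ be the product of the equations of their mirrors. In the unitary case, let $h$ be the product of the equations of the $q^4-q^3+q^2$ non-isotropic $\mathbb{F}_{q^2}$-lines, raised to the power $(q+1)/3$. In both cases the lines form a single $W$-orbit and a $G_k$-stable set, so we may take $h\in k[x,y,z]$.

A diagonalizable reflection with eigenvalue $\mu\neq1$ multiplies a semi-invariant by $\mu^j$, where $j$ is its order of vanishing along the mirror. It follows that $h$ is a semi-invariant of $W$ whose character has kernel $W_0$. In the unitary case this character is $\det^{(q+1)/3}$. It also follows that $h^m$ is the smallest invariant power of the product of the lines, so $h^m$ is irreducible in $\bar k[f_1,f_2,f_3]$. The degrees are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
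\begin{tabular}{|c|c|c|c|c|}
\hline
$W$ & $d_1$ & $d_2$ & $d_3$ & $\deg h^m$\\ \hline
$\Ort_3(q)$ & $2$ & $q+1$ & $q^2-q$ & $q^2\pm q$\\ \hline
$\GU_3(q)$ & $q+1$ & $q^3+1$ & $q^5-q^3$ & $q^5+q^2$\\ \hline
\end{tabular}
\end{center}
We have $d_1\mid d_2$ and, since $q\geq5$, also $d_2<\deg h^m<2d_3$. An irreducible homogeneous element of $\bar k[f_1,f_2]$ has degree $d_1$ or $d_2$, so $h^m$ involves $f_3$. Thus $h^m=uf_3+u'$ with $u,u'\in k[f_1,f_2]$ and $u\neq0$. We obtain
$$
k_s(V)^{W_0\rtimes G_k}=k(f_1,f_2,f_3,h)=k(f_1,f_2,h),
$$
and Lemma \ref{poly} applies to $W_0$.

\subsection*{Case VII}
The group $W(A_6)=\{\pm1\}\times3.A_6$ has order $2160$ and contains the scalar $\zeta_6$. By Theorem \ref{KMthm} its invariants are generated by three forms $f_1,f_2,f_3$. Their degrees $d_1\leq d_2\leq d_3$ are multiples of $6$ with product $2160$. So $d_1=6$ and $d_2<d_3$. Hence every graded semilinear automorphism of $k_s[f_1,f_2,f_3]$ preserves $k_s[f_1,f_2]$ and is affine in $f_3$. Therefore $\Gamma$ acts on
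$$
k_s(\PP^2)^{A_6}=L(z),\qquad L=k_s\bigl(f_2/f_1^{d_2/6}\bigr),\quad z=f_3/f_1^{d_3/6},
$$
as in Lemma \ref{affine}. This completes the proof of Theorem \ref{rat}. \qed

\section{The number of parameters}\label{number}

In this section $k$ is a number field, $C\subset\PP^2_k$ is smooth of degree $d\geq4$, and $G=\Aut(C_{\bar k})$. The lower bound adapts an argument of K\"onig, Legrand and Neftin \cite{KLN} on specializations of Galois extensions of $k(t)$.

\begin{theorem}\label{lower}
Suppose that $G$ contains a diagonalizable subgroup $A\simeq\Cy_\ell\times\Cy_\ell$ for some prime $\ell$. Let $\mathcal{C}\to S$ be a smooth proper family of curves over a $k$-scheme of finite type and of dimension at most one. Then some plane twist of $C$ over $k$ is not isomorphic to the fibre at any point of $S(k)$.
\end{theorem}

\begin{proof}
The scheme $Y$ of isomorphisms from the fibres to $C$ is finite and unramified over $S$. We replace $S$ by the reduced image of $Y$ and delete finitely many points. This discards only finitely many twists, and we may then assume that $S$ is a smooth curve, possibly empty or disconnected, and that $Y\to S$ is a $G$-torsor. Let $\bar Y$ be the smooth compactification of $Y$. The stabilizer in $G$ of a point of $D=\bar Y\setminus Y$ is cyclic, since it acts faithfully on the tangent line.

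Choose a finite Galois extension $k_1/k$ containing $\zeta_\ell$, over which the elements of $G$ and the points of $D$ are defined, $A$ is diagonalizable, and the discarded twists become trivial. Let $\mathfrak p$ be a prime of $k$ that splits completely in $k_1$. Avoiding finitely many primes, we may assume that $\bar Y$ and its $G$-action have good reduction at $\mathfrak p$, that the action on the model is free away from the closure of $D$, and that each point of $D$ has the same stabilizer as its reduction. Since $G$ is constant over $k_{\mathfrak p}$, twists over $k_{\mathfrak p}$ correspond to conjugacy classes of homomorphisms $\rho:G_{k_{\mathfrak p}}\to G$.

For the fibre at a point of $S(k)$, the image of $\rho$ is cyclic. Indeed, $\rho$ describes the Galois action on a point $y\in Y(\bar k_{\mathfrak p})$ above the given point. If $y$ has the same reduction as a point of $D$, this reduction is rational over the residue field, so the image of $\rho$ lies in its cyclic stabilizer. Otherwise $\rho$ is unramified. For the discarded twists $\rho$ is trivial.

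On the other hand, since $\zeta_\ell\in k_{\mathfrak p}$, there is a surjection $\rho:G_{k_{\mathfrak p}}\to A$. It takes values in a split torus of $\PGL_3$, so by Hilbert's Theorem 90 it defines a plane twist. By Theorem \ref{main} this twist is $C_\beta$ for some $\beta\in B(k_{\mathfrak p})$. The class of the torsor $\pi^{-1}(\beta)$ is locally constant for the $\mathfrak p$-adic topology, and $B(k)$ is dense in $B(k_{\mathfrak p})$. So we can take $\beta\in B(k)$, and then $C_\beta$ does not occur in $\mathcal{C}$.
\end{proof}

\begin{corollary}\label{exact}
Let $C$ be a smooth plane quartic over a number field $k$. The least dimension of the base of a family whose $k$-rational fibres include all the twists of $C$ is given by the following table. It is always attained with free parameters.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
$\Aut(C_{\bar k})$ & trivial & $\Cy_2,\ \Cy_3,\ \Cy_6,\ \Cy_9,\ S_3$ & any other group\\ \hline
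Parameters & $0$ & $1$ & $2$\\ \hline
\end{tabular}
\end{center}
\end{corollary}

\begin{proof}
We use Henn's classification, as reproduced in \cite{Lor18}. The groups of the last column have orders $4$, $8$, $16$, $24$, $48$, $96$ and $168$. Each contains a copy of $\Cy_2\times\Cy_2$, which is diagonalizable, so Theorems \ref{main} and \ref{lower} apply.

In the cyclic cases $G\simeq\mu_n$ as a Galois module. This is clear for $n=2$. For $n=3$ and $n=9$, a generator is conjugate to $\diag(1,1,\zeta_3)$ or $\diag(\zeta_9^3,1,\zeta_9)$. The only isolated fixed point of the subgroup of order $3$ is $k$-rational, and the determinant of the action on its tangent plane is an isomorphism $G\to\mu_n$. For $n=6$ the group is the product of groups of the types just seen for $n=2$ and $n=3$. By Kummer theory, twisting $C$ by the torsor $u^n=t$ gives all the twists, and there are infinitely many.

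If $G\simeq S_3$, then $G\to\Aut(G)$ is an isomorphism, so after replacing $C$ by a twist we may assume that $G$ is constant. The twists then correspond to the \'etale cubic $k$-algebras. There are infinitely many of these, and each is of the form $k[X]/(X^3+tX+t)$, as one sees by rescaling a general element of trace zero.
\end{proof}

\section{Twists of the Klein quartic}\label{SecKlein}

We now carry out the method for the Klein quartic $C_{\mathrm{Kl}}:f=x^3y+y^3z+z^3x=0$. Writing $f$ in a frame of covariants is in the spirit of Gordan's typical representation \cite{Gor}. The modular twists $X_E(7)$ were computed by Halberstadt and Kraus \cite{HK}. Put
\begin{align*}
\kappa={}&c^3-1728b^7+1008ab^4c+88a^2bc^2+60032a^3b^5\\
&+1088a^4b^2c-22016a^6b^3-256a^7c+2048a^9b,
\end{align*}
and define the following forms in $X$ and $Z$:
\begin{align*}
A_0={}&aX^4+12b^2X^3Z+3bcX^2Z^2+(c^2+8a^2bc+688ab^4-128a^4b^2)XZ^3\\
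&+(768b^6-a^2c^2-36ab^3c+16a^4bc+176a^3b^4-64a^6b^2)Z^4,\\
A_1={}&-12bXZ^2+(c-8a^2b)Z^3,\\
A_2={}&(108b^3-6ac)X^2+(72b^2c+48a^3c+4128a^2b^3-768a^5b)XZ\\
&+(96a^5c-15bc^2-384a^2b^2c-10512ab^5+6144a^4b^3-768a^7b)Z^2,\\
A_3={}&-8aX+(84b^2-16a^3)Z,\\
A_4={}&-3ac^2-108b^3c+32a^3bc-11376a^2b^4+3392a^5b^2-256a^8.
\end{align*}

\begin{theorem}[Twists of the Klein quartic]\label{klein}
Let $K$ be an infinite field of characteristic different from $2$, $3$ and $7$. Up to $K$-isomorphism, the twists of $C_{\mathrm{Kl}}$ over $K$ are exactly the curves
\begin{equation}\label{kleineq}
A_0+\kappa\,(A_1Y+A_2Y^2)+\kappa^2(A_3Y^3+A_4Y^4)=0,
\end{equation}
where $a,b,c\in K$ and $\kappa\,(18b^3-ac)\neq0$. Every twist is already obtained with $(a,b,c)=(s,s,t)$.
\end{theorem}

The group $G=\Aut(C_{\mathrm{Kl}})\simeq\PSL_2(7)$ lifts to a Galois-stable subgroup of $\SL_3$ that fixes $f$, see \cite{Elk}. Let $v=(x,y,z)$ and let $\mathcal{H}$ be one third of the Hessian matrix of $f$. We define
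$$
a=f,\quad b=-\tfrac12\det\mathcal{H},\quad \eta=\nabla a\times\nabla b,\quad \theta=-\operatorname{adj}(\mathcal{H})\nabla b,\quad c=\theta\cdot\nabla b,\quad e=\tfrac1{14}\,\eta\cdot\nabla c.
$$
Then $a,b,c,e$ are Klein's invariants of degrees $4,6,14,21$, and $\eta,\theta$ are $G$-equivariant maps of degrees $8$ and $9$. The first identity in the next lemma is Klein's classical relation.

\begin{lemma}\label{identity}
We have $e^2=\kappa$, $\det(v,\eta,\theta)=4(18b^3-ac)$ and
$$
f(Xv+Y\eta+Z\theta)=A_0+eA_1Y+A_2Y^2+eA_3Y^3+A_4Y^4.
$$
\end{lemma}

\begin{proof}
It suffices to work over $\mathbb{C}$. Euler's formula gives $\nabla a=\mathcal{H}v$, so $\nabla a\cdot\theta=2b\,(v\cdot\nabla b)=12b^2$. Hence
$$
\det(v,\eta,\theta)=(\nabla a\cdot\theta)(\nabla b\cdot v)-(\nabla a\cdot v)(\nabla b\cdot\theta)=72b^3-4ac.
$$
The other identities are equalities between $G$-invariants of degree at most $42$ in $v$. The line $z=0$ is one of the $24$ flex tangents, which $G$ permutes transitively. So an invariant of degree less than $48$ that is divisible by $z^2$ is zero, and it is enough to check the identities modulo $z^2$. Modulo $z^2$ we have
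\begin{align*}
a&\equiv x^3y+y^3z,\qquad b\equiv xy^5+x^5z,\\
c&\equiv x^{14}+18x^7y^7+y^{14}-(34x^{11}y^2+250x^4y^9)z,\\
e&\equiv x^{21}-57x^{14}y^7-289x^7y^{14}+y^{21}+(-7x^{18}y^2+1638x^{11}y^9+217x^4y^{16})z,\\
\eta&\equiv\bigl(x^8-5xy^7-7x^5y^2z,\ \ y^8-3x^7y+35x^4y^3z,\ \ 14x^3y^5-(5x^7+3y^7)z\bigr),\\
\theta&\equiv\bigl(y^9-x^7y^2+25x^4y^4z,\ \ 2x^6y^3-38x^3y^5z,\ \ x^9+9x^2y^7-19x^6y^2z\bigr).
\end{align*}
Set $y=1$, $r=x^7$ and $z=x^3\varepsilon$, with $\varepsilon^2=0$. After removing a power of $x$, each identity becomes an equality of polynomials of degree at most $6$ in $r$, which one checks by expanding. For example, on both sides the coefficient of $XY^3$ is
$$
-8x^3\bigl(1-289r-57r^2+r^3+(1-72r+1581r^2-6r^3)\varepsilon\bigr),
$$
and the coefficient of $Y^4$ is $x^3$ times
\[
-111-13396r+2882r^2-332r^3-3r^4+(-3+5412r-10718r^2+9060r^3+233r^4)\varepsilon.\qedhere
\]
\end{proof}

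\begin{proof}[Proof of Theorem \ref{klein}]
Let $M(v)$ be the matrix with columns $v$, $e\eta$ and $\theta$. By Lemma \ref{identity}, $f\circ M(v)$ is the form in \eqref{kleineq}, and $M(v)$ is invertible if and only if $\kappa\,(18b^3-ac)\neq0$.

The common zeros of $a$ and $b$ in $\PP^2$ form the orbit of $(1:0:0)$, where $c$ does not vanish. So the map $v\mapsto(a,b,c)$ is finite and surjective, and it is \'etale where $e\neq0$. Thus every triple in the statement comes from some $v\in K_s^3$, and $M(v)$ is an isomorphism from \eqref{kleineq} to $C_{\mathrm{Kl}}$.

Conversely, let $C'$ be a twist. By Hilbert's Theorem 90 it has an equation $f\circ\phi=0$ with ${}^\sigma\phi\,\phi^{-1}\in G\subset\SL_3(K_s)$ for all $\sigma\in G_K$. Choose $P\in K^3$ such that $abe\,(18b^3-ac)$ does not vanish at $v=\phi P$. As in the proof of Theorem \ref{main}, the values $a,b,c$ lie in $K$ and $\phi^{-1}M(v)\in\GL_3(K)$. So $C'$ is $K$-isomorphic to \eqref{kleineq}.

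Finally, replace $v$ by $\lambda v$ with $\lambda^2=a/b$. The new values $\lambda^4a$, $\lambda^6b$, $\lambda^{14}c$ lie in $K$, and the first two are equal. Since $M(\lambda v)=\lambda M(v)\diag(1,\lambda^{28},\lambda^8)$, the $K$-isomorphism class of the curve does not change.
\end{proof}

\section{Twists without a plane model}\label{SecNonplane}

In this section $k$ has characteristic $0$. We call a family of twists of $C$ \emph{complete} if, for every field $K\supseteq k$, every twist over $K$ is isomorphic to the fibre at a $K$-point of the base.

\begin{proposition}
If $3\mid d$ and $d\geq6$, the Fermat curve $x^d+y^d+z^d=0$ has no complete family over a base of dimension at most $2$.
\end{proposition}

\begin{proof}
Such a family would show that the automorphism group has essential dimension at most $2$ over $\bar k$. This group contains the non-abelian group of order $27$ generated by $\diag(\zeta_3,1,1)$ and the cyclic permutation. By the theorem of Karpenko and Merkurjev \cite{KaM}, the essential dimension of a $3$-group over $\bar k$ is the least dimension of a faithful representation. Here that dimension is $3$.
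\end{proof}

\begin{theorem}\label{nonplane}
Let $C\subset\PP^2_k$ be a smooth curve of degree $d\geq4$ and let $G=\Aut(C_{\bar k})$. If $G\simeq A_6$, assume that $\sqrt{-15}\in k$. Then $C$ has a complete family of twists over an open subset of an affine space.
\end{theorem}

We use two sufficient conditions. The first is standard. If the $k$-group $G$ has a faithful linear representation with rational quotient, then we twist $C$ by the corresponding torsor over an open subset of an affine space, and the family is complete by Hilbert's Theorem 90. The second is the following.

\begin{lemma}\label{normal}
Let $N\subset G$ be normal in $\Gamma$ and isomorphic to $\Cy_3$ or $\Cy_3\times\Cy_3$. Suppose that, for every $K\supseteq k$ and every $\xi\in\Hh^1(K,G)$, the $K$-points are dense in the twist of $\PP^2/N$ by $\xi$. Then $C$ has a complete family over an open subset of an affine space.
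\end{lemma}

\begin{proof}
Let $U\to B$ be as in Subsection \ref{general}, and let $\mathcal{N}$ be the group scheme over $B$ obtained by twisting $N$ by $U$. It acts on the family $(C_\beta)$. A $K$-point of the $\xi$-twist of $U/N$ gives a point $\beta\in B(K)$ such that $\xi$ and $\pi^{-1}(\beta)$ have the same image in $\Hh^1(K,G/N)$. So the twist defined by $\xi$ is the twist of $C_\beta$ by a class in $\Hh^1(K,\mathcal{N}_\beta)$, see \cite[I, \S5.5]{Ser}.

The group $\mathcal{N}$ is of multiplicative type, split by a Galois cover whose group lies in $\GL_2(\mathbb{F}_3)$. By \cite[Proposition 1.3]{CTS} there is an exact sequence
$$
1\to\mathcal{N}\to\mathcal{S}\to\mathcal{Q}\to1,
$$
where $\mathcal{S}$ is a flasque torus and $\mathcal{Q}$ a quasi-trivial torus, both split by the same cover. The group $\Hh^1(K,\mathcal{S}_\beta)$ is a quotient of $\Hh^1(K,\mathcal{N}_\beta)$, so it is killed by $3$. Over a suitable extension of $K$ of degree a power of $2$, the splitting field of $\mathcal{S}_\beta$ is cyclic of degree $1$ or $3$. Over that extension $\mathcal{S}_\beta$ is a direct factor of a quasi-trivial torus, by the theorem of Endo and Miyata \cite{EM}. Restriction and corestriction give $\Hh^1(K,\mathcal{S}_\beta)=0$. Hence $\mathcal{Q}_\beta(K)\to\Hh^1(K,\mathcal{N}_\beta)$ is surjective.

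Now pull $(C_\beta)$ back to $\mathcal{Q}$ and twist it by the $\mathcal{N}$-torsor $\mathcal{S}\to\mathcal{Q}$. The resulting family is complete. Its base $\mathcal{Q}$ is open in a vector bundle over $B$. The argument allows us to shrink $B$, so we may assume that this bundle is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonplane}]
We go through Proposition \ref{table}. In cases I and II, and for the primitive groups $A_5$ and $\PSL_2(7)$, the group $\Gamma$ leaves invariant a point, a line, a conic or a quartic. So every twist is plane, and Theorem \ref{main} applies.

In case IV, the isomorphism \eqref{three} shows that $\PP^2/N_9$ is equivariantly birational to a plane on which $\Gamma$ acts through $\Gamma/N_9\simeq\Gamma_0$, with the fixed point $O$. Every twist of this plane has a rational point and is thus $\PP^2_K$. Lemma \ref{normal} applies with $N=N_9$.

In case III the elements of $G$ are represented by monomial matrices in $x_1,x_2,x_3$. Replace the non-zero entries $\tau_i$ of such a matrix by $\tau_i^3/(\tau_1\tau_2\tau_3)$. This defines a $G_k$-equivariant homomorphism $G\to\GL_3(\bar k)$ with kernel $G\cap N_3$. If the kernel is trivial, we have a faithful representation, and its quotient is rational by the observation after Lemma \ref{affine}.

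Otherwise we apply Lemma \ref{normal} with $N=N_3$. The $\xi$-twist of the complement of the triangle is a torsor $Z$ under a torus $T_\xi=R_{E/K}\mathbb{G}_m/\mathbb{G}_m$, where $E$ is an \'etale cubic algebra. The group $\Hh^1(K,T_\xi)$ is the kernel of $\operatorname{Br}(K)\to\operatorname{Br}(E)$, and it is killed by $3$. Over $K'=K(\sqrt{\operatorname{disc}E})$ the $3$-cycle $\omega$ is an automorphism of $E\otimes K'$, and it acts trivially on $\Hh^1(K',T_\xi)\subset\operatorname{Br}(K')$. The isogeny $T_\xi\to T_\xi/N_3$ is identified over $K'$ with $1-\omega$. So the class of $Z/N_3$ vanishes over $K'$, and being killed by $3$, it vanishes over $K$. Thus $Z/N_3$ is isomorphic to a torus, and its $K$-points are dense.

There remains $G\simeq A_6$, with preimage $3.A_6\subset\SL_3(\bar k)$. An outer automorphism class of $A_6$ is determined by whether it inverts the centre of $3.A_6$ and whether it exchanges the two classes of elements of order $5$. The class of $S_6$ does both \cite{Atl}. The elements of order $5$ have traces $(1\pm\sqrt5)/2$. So $\sigma\in G_k$ does the first when it moves $\sqrt{-3}$, and the second when it moves $\sqrt5$. As $\sqrt{-15}\in k$, the group $G_k$ acts on $G$ through a homomorphism $G_k\to S_6$. Letting $\Gamma$ permute six variables $x_i$ accordingly, we get a faithful representation of $G$ over $k$.

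Scavia, Tschinkel and Zhang \cite[Propositions 3 and 4]{STZ} construct algebraically independent generators $c_1,c_2,c_3,b_0,b_1,b_2$ of $k(x_1,\dots,x_6)^{S_6}$ and an alternating function $w$ with
$$
w^2=1+4c_1+16c_2+64c_3.
$$
Let $D\in k^*$ correspond to the sign character of $G_k\to S_6$. The field of $\Gamma$-invariants is generated over $k$ by these six generators and $w\sqrt D$. The relation eliminates $c_1$, so this field is rational.
\end{proof}

\end{document}
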